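# Strict functoriality of sl(2) tangle homology without computing Reidemeister maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Caprau's theorem that the sl(2) tangle complex built from seamed cobordisms is strictly functorial and compatible with planar composition. We define a linear functional $\phi$ on homotopy classes of chain maps and show that it is multiplicative along any movie without closed components. Hence $\phi$ is a unit on every Reidemeister equivalence, and we may rescale the equivalence so that $\phi=1$. A rank-one argument then gives all movie moves at once. No Reidemeister map is written down or evaluated.

## 1. Introduction

Let $R=\mathbb Z[i][h,a]$, with $\deg h=2$ and $\deg a=4$. Its units are the powers of $i$. To an oriented tangle diagram $T$ with endpoint set $B$, Caprau assigns a complex $[T]$ of webs and foams, recalled in §2.

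**Theorem.** *To each oriented tangle cobordism $S\colon T\to T'$ in $D^2\times\mathbb R\times[0,1]$ one can assign a homotopy class of chain maps $\mathcal L(S)\colon[T]\to[T']$, of degree $|B|/2-\chi(S)$, so that:*

1. *$\mathcal L(S)$ depends only on the isotopy class of $S$ rel boundary;*
2. *$\mathcal L$ respects identities, composition, and gluing along planar arc diagrams;*
3. *births, deaths and saddles act by the same surfaces, regarded as foams.*

That is, $\mathcal L$ is a degree-preserving canopoly morphism. Setting $h=0$ gives the main theorem of [C1], namely its Theorem 3, which includes its Theorems 1 and 2. The version with $h$ appears in [C2].

### Previous proofs

Jacobsson [J], Bar-Natan [BN1] and Khovanov [K2] proved that Khovanov homology [K1] is functorial up to sign. Caprau [C1] and Clark–Morrison–Walker [CMW] independently removed the sign. Other solutions are given in [Bl, V, ETW, BHPW, S]. The standard proof has three parts.

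- **(A)** Write down chain maps for the oriented Reidemeister moves.
- **(B)** Show that the two sides of each movie move agree up to a scalar.
- **(C)** Compute with the maps from (A) to show that the scalars are 1.

In [C1, CMW], part (C) is done one movie move at a time. Blanchet [Bl] shortened it by computing in Lee's deformation [L]. Ehrig–Tubbenhauer–Wedrich [ETW] extended his method to tangles and to $\mathfrak{gl}_N$.

The shortest argument I know is Sano's [S]. It treats links only and takes (A) and (B) from [BN1]. For (C) it computes the action of each Reidemeister map on Lee's generators. For the third move, this splits into cases according to the orientations and the way the strands close up.

### What is new

The theorem is known; the contribution is a proof that omits (A) and (C). We use only the *existence* of Reidemeister equivalences. The computations are replaced by Lemma 6, which holds for arbitrary local chain maps and does not distinguish between moves or orientations.

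The new argument is §4. Sections 2 and 3 prove the standard facts it needs, so that no result about link homology is assumed.

Several ideas are borrowed. Using Lee's deformation to detect signs comes from [Bl, ETW, S], following Rasmussen [Ra]. Using dots as projectors comes from [BM]. The rank-one lemma is that of [CMW], building on [K2, BN1]. For braids, choosing canonical equivalences in rank-one Hom spaces goes back to Rouquier [Ro].

### Results used

We quote one topological theorem and one elementary lemma.

**Carter–Saito theorem** ([CS]; we use the form and numbering in [BN1, §8]). Every tangle cobordism is presented by a *movie*: a sequence of diagrams, called frames, in which each step is a planar isotopy, a Reidemeister move, or a Morse move (birth, death or saddle). Two movies present cobordisms isotopic rel boundary exactly when they are related by:

- planar isotopies of movies;
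- interchanges of steps with disjoint supports;
- the local movie moves MM1–MM15, in all their variants of orientation, crossings and direction.

**Gaussian elimination** [BN2]. Suppose a component $\psi\colon P\to Q$ of the differential of a complex is invertible. Delete the summands $P$ and $Q$, and replace each remaining component $d_{YX}$ by $d_{YX}-d_{YP}\psi^{-1}d_{QX}$. The result is a homotopy equivalent complex.

## 2. Foams and the complex $[T]$

A *web* is a compact 1-manifold properly embedded in a disc and cut by finitely many *vertices* into oriented edges. The orientation reverses at each vertex, and each vertex has a *preferred side*.

Let $\Gamma,\Gamma'$ be webs with the same oriented endpoints $B$. A *foam* $F\colon\Gamma\to\Gamma'$ is an abstract cobordism with side boundary $B\times[0,1]$. It is cut into oriented *facets* by disjoint arcs and circles, the *seams*, which miss the side boundary. The orientation reverses across each seam, each seam has a preferred side, and these data restrict to those of $\Gamma$ and $\Gamma'$. Facets may carry dots, and
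$$\deg F=|B|/2-\chi(F)+2\,\#\text{dots}.$$

We evaluate closed foams by a state sum of the kind used in [RW, KR]. A *colouring* $c$ gives each facet the colour 1 or 2, with different colours on the two sides of each seam. Let $F_2$ be the subsurface of colour 2, let $n_2$ be the number of seams whose preferred side has colour 2, and let $d_j$ be the number of dots on facets of colour $j$. Write $h=x_1+x_2$ and $a=-x_1x_2$. For closed $F$, put
$$
w(c)=(-1)^{n_2}\,i^{\chi(F_2)},\qquad
\langle F\rangle=\sum_c w(c)\,\frac{x_1^{d_1}x_2^{d_2}}{(x_1-x_2)^{\chi(F)/2}}. \tag{1}
$$
A colourable foam is orientable, so $\chi(F)$ is even whenever the sum is nonempty. The evaluation is multiplicative under disjoint union.

Morphisms between webs are $R$-linear combinations of foams. As in [C1, Definition 4.2], a combination is declared zero if it evaluates to zero however it is completed to a closed foam. We write a dot as multiplication by $X$.

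**Lemma 1.** *The following relations hold.*

*(a) $X^2=hX+a$. Dots $X,X'$ on opposite sides of a seam satisfy $X+X'=h$.*

*(b) (Neck cutting.) Cut $F$ along a circle inside a facet and cap off with two discs to get $F'$. Then $F=(X+X'-h)F'$, where $X,X'$ are dots on the new discs.*

*(c) A seamless sphere equals 0 if it has no dot and 1 if it has one. A sphere with one seam, $k$ dots on the preferred side and $l$ on the other, equals $i(x_1^kx_2^l-x_1^lx_2^k)/(x_1-x_2)$.*

*(d) Suppose the seams undergo a birth, death or band move inside an undotted disc, compatibly with preferred sides. If the Euler characteristic of the region on the preferred side changes by $\delta=\pm1$, then the foam is multiplied by $i^{-\delta}$.*

*Proof.* Close up both sides and compare colouring by colouring. Parts (a) and (c) are immediate from (1).

In (b), the factor $X+X'-h$ contributes 0 if the new discs have different colours. If both have colour 1, it contributes $x_1-x_2$, which compensates for the increase of $\chi(F)$ by 2. If both have colour 2, it contributes $x_2-x_1$, and a factor $i^2$ in $w$ cancels the extra sign.

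In (d), the Euler characteristic of the other side changes by $-\delta$. The number of seam circles changes by one, because the facets orient the seams and the move respects this orientation. So $w$ is multiplied by $i^{-\delta}$ if the preferred side has colour 1, and by $-i^{\delta}=i^{-\delta}$ if it has colour 2. ∎

Neck cutting reduces any closed foam to spheres with at most one seam. Hence $\langle F\rangle\in R$ and $\operatorname{End}(\emptyset)=R$. At $h=0$, (a)–(c) give Caprau's relations (2D), (SF), (S) and (UFO), which determine her evaluation by the same reduction. So setting $h=0$ maps our category to hers, compatibly with degrees and all gluings.

Draw a crossing with both strands pointing up. It has two resolutions.

- The *oriented resolution* $O$ consists of two upward arcs.
- The *singular resolution* $W$ consists of a lower arc containing a sink and an upper arc containing a source. The right side is preferred at both vertices.

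The *singular saddles* $s\colon O\to W$ and $s'\colon W\to O$ have one seam, which joins the two vertices and separates the two arcs of $O$. Positive and negative crossings are assigned, respectively, the complexes
$$
W\{2\}\xrightarrow{\ s'\ }\underline{O\{1\}},\qquad\qquad \underline{O\{-1\}}\xrightarrow{\ s\ }W\{-2\}. \tag{2}
$$
The underlined terms have homological degree 0. A foam $F\colon\Gamma\{r\}\to\Gamma'\{r'\}$ has degree $\deg F+r'-r$.

The complex $[T]$ is the planar tensor product of the complexes (2), with the usual Koszul signs. So $T\mapsto[T]$ respects planar gluing by definition. Chain maps always preserve homological degree.

Let $T_o$ be the resolution that is oriented at every crossing. It is the only resolution without vertices. It has homological degree 0 in every tensor factor, so reordering the crossings introduces no sign on it.

## 3. Three standard lemmas

### Seams up to units

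Let $Y$ be an oriented curve or cobordism, and let $\lambda\colon Y\to\mathbb R$ be a generic function, constant on each side boundary line. Put vertices or seams along $\lambda^{-1}(\mathbb Z+\frac12)$, prefer the side where $\lambda$ is larger, and reverse the orientation where the integer nearest to $\lambda$ is odd. We call the resulting web or undotted foam $Y^\lambda$ *levelled*.

Any boundary values of $\lambda$ extend over a surface. Along a generic path between two extensions, the seams change by isotopies and the moves of Lemma 1(d). Therefore:

> **(L)** Up to a unit, a levelled foam depends only on its underlying oriented surface and the boundary values of $\lambda$.

In particular, a levelled foam whose underlying surface is a product is invertible, since its composites with its reverse are unit multiples of identities. Thus $\gamma^\lambda\cong\gamma^{\lambda'}$ for a curve $\gamma$ whenever $\lambda=\lambda'$ on $B$.

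All webs and saddles in $[T]$ are levelled, with endpoint values depending only on $B$. To see this, number the regions of $T$ so that the number rises by 1 on crossing a strand from its left to its right, starting with 0 at a fixed point of the boundary circle. Give each edge of $T$ the number of the region on its left. At an upward crossing, the two left edges get some level $n$ and the two right edges get $n+1$. So the level rises by 1 towards the preferred side of each vertex and seam. Reversing the edges and facets of odd level orients the underlying curves and saddles.

**Lemma 2 (invariance).** *If $T$ and $T'$ differ by a Reidemeister move, there is a homotopy equivalence $[T]\simeq[T']$ of degree 0.*

*Proof.* By (L), the argument of [BN2] applies to all orientations at once, as follows.

A levelled circle is isomorphic to one without vertices. By Lemma 1(a)–(c), it is therefore isomorphic to $\emptyset\{-1\}\oplus\emptyset\{1\}$. The inclusions are the cup and the dotted cup, and the projections are $(X-h)$ times the cap and the plain cap. So a saddle merging the circle into another component is invertible on the summand $\{-1\}$. A saddle splitting it off has invertible component into the summand $\{1\}$. In both cases the map in question is a levelled product.

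*First move.* The oriented resolution contains a circle, and one of its two summands cancels the singular resolution. By (2), what remains is the unshifted arc in homological degree 0.

*Second move.* Let $e$ denote the cup-cap diagram and $\mathbf 1$ the identity braid. The underlying curves form the complex $e\{1\}\to\underline{\mathbf 1\oplus ee}\to e\{-1\}$. The two summands of $ee$ cancel the outer terms, leaving $\mathbf 1$.

*Third move.* Ignoring orientations, the move is $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or the same relation between the inverses. The latter follows from the former and second moves. So we may assume that $\sigma_j$ has underlying complex $\mathbf 1\to e_j$. The left side is then
$$\mathbf 1\to e_1\oplus e_2\oplus e_1\to e_1e_2\oplus e_1e_1\oplus e_2e_1\to e_1e_2e_1 .$$
Cancel one summand of $e_1e_1$ against $e_1e_2e_1$, and the other against the second copy of $e_1$. This creates one new arrow, from the first copy of $e_1$ to $e_2e_1$, and leaves
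$$\mathbf 1\to e_1\oplus e_2\to e_1e_2\oplus e_2e_1 .$$
All six arrows are unit multiples of levelled saddles.

By symmetry the right side reduces to a complex of the same form, with the same shifts. By (L) we may identify the five webs of the two complexes, and then corresponding arrows agree up to units. Rescale the webs so that the four arrows leaving $\mathbf 1$ and $e_1$ agree. The equation $d^2=0$ then forces the other two arrows to agree, provided no nonzero scalar kills a composite of two arrows.

Such a composite is a disc. Its double, with one dot added, evaluates to a unit: erase the seams by Lemma 1(d), always choosing an innermost undotted disc, and apply Lemma 1(c). ∎

Let $\bar T$ be the reflection of $T$ in the boundary circle of its disc, with orientation reversed and the same strand on top at each crossing. Then $\bar T\cup T'$ is a link diagram. Call a movie $S\colon T\to T'$ *simple* if its surface consists of $k$ discs and $\bar T\cup T'$ represents the $k$-component unlink.

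Each Reidemeister move and each side of each movie move, taken in its own disc, is simple:

- Reidemeister moves and MM1–MM10 contain no Morse move. So the surface is a product and $T'$ is isotopic to $T$. Here $T$ consists of unknotted arcs at different heights.
- In MM11–MM13 the surface is one disc, and $\bar T\cup T'$ has at most one crossing.
- In MM14 and MM15 the surface is two discs, and $\bar T\cup T'$ consists of two simple closed curves, one lying over the other.

**Lemma 3 (rank one).** *If $S\colon T\to T'$ is simple, the homotopy classes of chain maps $[T]\to[T']$ of degree $|B|/2-\chi(S)$ form a free $\mathbb Z[i]$-module of rank one.*

*Proof.* A foam $\Gamma\to\Gamma'$ is the same thing as a foam $\emptyset\to\bar\Gamma\cup\Gamma'$, with degrees differing by $|B|/2$.

Reflecting an upward crossing in a horizontal line and reversing its orientation gives an upward crossing of the opposite sign. This operation preserves $O$ and $W$, including their preferred sides. Precomposition with $s$ or $s'$ becomes postcomposition with $s'$ or $s$. Also, the two complexes in (2) are exchanged by reversing the arrow and negating both gradings. With the usual Koszul identifications, we get an isomorphism of complexes
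$$\operatorname{Hom}^\bullet([T],[T'])\cong\operatorname{Hom}^\bullet(\emptyset,[\bar T\cup T'])\{|B|/2\}.$$

By Lemma 2 we may replace $\bar T\cup T'$ by $k=\chi(S)$ disjoint circles. Each circle is $\emptyset\{-1\}\oplus\emptyset\{1\}$, so the zeroth cohomology is $(R\{-1\}\oplus R\{1\})^{\otimes k}\{|B|/2\}$. Its lowest degree is $|B|/2-k$, and in that degree it is $\mathbb Z[i]$. ∎

For a point $p$ on an edge of $T$, let $X_p$ be the chain endomorphism of $[T]$ that puts a dot at $p$.

**Lemma 4 (dot sliding).** *If $p$ and $q$ lie on the same component of $T$, then $X_p\simeq X_q$.*

*Proof.* It suffices to treat one upward crossing, with ends SW, SE, NW, NE. We claim that both $s's$ and $ss'$ are multiplication by
$$i(X_{SW}-X_{NE})=i(X_{NW}-X_{SE}).$$

The foam $s's$ is $\mathrm{id}_O$ with its sheets joined by a tube that is encircled by a seam. Cut the neck just to the right of the seam, move the dot across the seam, and erase the seam. By Lemma 1 this gives $-i(X_{NE}-X_{SW})$.

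In $ss'$, two seams run along the tube. A band move across the preferred facet shows that $ss'$ is $i$ times $\mathrm{id}_W$ with its two left facets joined by a seamless tube. Cutting this tube gives $i(X_{SW}+X_{NW}-h)$, and Lemma 1(a) proves the claim.

So $-i$ times the reverse saddle is a homotopy that moves a dot through the crossing along either strand. ∎

## 4. Proof of the theorem

Call a colouring of a foam *admissible* if every facet that meets the boundary or carries a dot has colour 1. For a foam $F$ between webs without vertices, define
$$\phi(F)=\sum_{c\ \text{admissible}}w(c)\ \in\ \mathbb Z[i].$$
This is the value of (1) at $(x_1,x_2)=(1,0)$ after capping each boundary circle of $F$ with a dotted disc. So $\phi$ extends to a well-defined linear function on morphisms, with $h\mapsto1$ and $a\mapsto0$.

For a chain map $f\colon[T]\to[T']$, define $\phi(f)$ to be $\phi$ of its component $T_o\to T'_o$.

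Planar isotopies and Morse moves induce chain maps by their traces, regarded as foams. On $T_o$ these foams have no seams and no closed components, so they have $\phi=1$. So does the identity. Extending a chain map by the identity to a larger diagram does not change $\phi$, because it changes neither the admissible colourings nor their weights.

Let $E_T$ be the product of the maps $X_p$, with one point $p$ on each edge of $T$. Here crossingless components count as edges.

**Lemma 5.** *Let $f\colon[T]\to[T']$ and $g\colon[T']\to[T'']$ be chain maps.*

*(a) $\phi(f)$ depends only on the homotopy class of $f$.*

*(b) $\phi(X_qf)=\phi(f)=\phi(fX_p)$ for all $p\in T$ and $q\in T'$.*

*(c) $\phi(gE_{T'}f)=\phi(g)\phi(f)$.*

*Proof.* (a) For any homotopy $H$, each foam in the component $T_o\to T'_o$ of $dH+Hd$ begins with a singular saddle out of $T_o$ or ends with one into $T'_o$. Both sides of that saddle's seam meet the boundary, so there is no admissible colouring.

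(b) The new dot lies on a facet that already has to have colour 1.

(c) Expand the component $T_o\to T''_o$ as a sum over resolutions of $T'$. If a resolution has a vertex, then $E_{T'}$ puts dots on both sides of a seam, so there is no admissible colouring. In the remaining term, $E_{T'}$ forces all of $T'_o$ to have colour 1. An admissible colouring is then a pair of admissible colourings of the two halves, and the weights multiply. ∎

**Lemma 6 (multiplicativity).** *Let $T_0\to\dots\to T_n$ be a movie whose surface has no closed component. If the $j$-th step is a planar isotopy or Morse move, let $f_j$ be its trace. If it is a Reidemeister move, let $f_j$ be an arbitrary chain map in the disc of the move, extended by the identity. Then*
$$\phi(f_n\cdots f_1)=\phi(f_n)\cdots\phi(f_1).$$

*Proof.* By Lemma 5(c), the right side is $\phi$ of
$$f_nE_{T_{n-1}}f_{n-1}\cdots E_{T_1}f_1 .$$
Dots commute with one another. Each dot can be moved in two ways without changing the homotopy class of this composite:

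- along a component of a frame, by Lemma 4;
- to an adjacent frame, either by following a planar isotopy or by moving vertically at a point outside, or on the boundary of, the disc of the step. This slides the dot within a facet.

Inside the disc of a Reidemeister or Morse step, every sheet of the surface is a disc. A path across such a sheet can be pushed to its boundary. So the two operations connect any two points of frames that lie on the same component of the surface.

Every component meets $T_0$ or $T_n$. Move all the dots there and delete them by Lemma 5(b). By Lemma 5(a), the value of $\phi$ has not changed. ∎

**Proof of the theorem.** A nonzero linear functional on a free $\mathbb Z[i]$-module of rank one is injective. So Lemma 3 gives:

> **(U)** If $S\colon T\to T'$ is simple, at most one homotopy class $[T]\to[T']$ of degree $|B|/2-\chi(S)$ has $\phi=1$.

*Definition of $\mathcal L$.* Take a Reidemeister move in its disc. By Lemma 2, choose any degree 0 homotopy equivalence $f$ for it, with homotopy inverse $g$. Apply Lemma 6 to the move followed by its reverse:
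$$\phi(g)\phi(f)=\phi(gf)=\phi(\mathrm{id})=1 .$$
Thus $\phi(f)$ is a unit. Assign to the move the map $\phi(f)^{-1}f$, which has $\phi=1$. By (U), its homotopy class is independent of all choices. In particular, it is compatible with planar isotopies and with changing the disc of the move.

Assign to planar isotopies and Morse moves their traces. For a movie $S$, let $\mathcal L(S)$ be the composite of the maps of its steps, each extended by the identity. It has degree $|B|/2-\chi(S)$, since this holds for each step and the quantity is additive.

Maps supported in disjoint discs act on different tensor factors and have homological degree 0, so they commute. Hence $\mathcal L$ respects composition, planar gluing, planar isotopies of movies, and interchanges of steps.

*Movie moves.* Let $S$ and $S'$ be the two sides of any movie move, taken in its own disc. They are simple and have the same first and last frames, so they consist of the same number of discs. By Lemma 6,
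$$\phi(\mathcal L(S))=1=\phi(\mathcal L(S')).$$
By (U), $\mathcal L(S)\simeq\mathcal L(S')$. The homotopy extends by the identity to any larger diagram. The Carter–Saito theorem completes the proof. ∎

**Remark.** The variable $h$ is useful even for the case $h=0$. It allows the specialization $x_1-x_2=1$, so that $\phi$ takes values in $\mathbb Z[i]$ with no denominators. This is why the rescaling above is legitimate.

**Remark.** Nothing changes if foams are required to be embedded in a cylinder. Given an abstract foam between resolutions, use (L) in a collar to clear the seams from a circle parallel to each boundary component, and cut these necks. The foam becomes a combination of unions of dotted discs, and these embed.

## 5. Recovering Khovanov and Lee homology

For completeness, we also prove the identification made in [C1]. Let $A=R[X]/(X^2-hX-a)$, with counit $\epsilon(1)=0$ and $\epsilon(X)=1$.

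**Proposition 7.** *For a link diagram $D$, the complex $\operatorname{Hom}^\bullet(\emptyset,[D])$ is isomorphic to Khovanov's complex of the mirror image of $D$, built from the Frobenius algebra $A$, with the quantum grading reversed.*

*Proof.* By (L), replace each resolution $\gamma^\lambda$ by the vertex-free web $\gamma^0$. Each edge of the cube becomes a unit multiple of a seamless saddle. By Lemma 1, $\operatorname{Hom}(\emptyset,\gamma^0)=A^{\otimes k}$ if $\gamma$ has $k$ circles, and seamless saddles act by multiplication and comultiplication. With the shifts in (2), we obtain the stated Khovanov cube with each edge multiplied by a unit.

Both cubes anticommute, the modules are free, and a composite of two saddle maps is nonzero. So the units form a 1-cocycle on the solid cube. This cocycle is a coboundary, and rescaling the vertices removes it. ∎

In particular, the graded Euler characteristic is the quantum sl(2) polynomial. The specializations $(h,a)=(0,0)$ and $(0,1)$ give strictly functorial versions of Khovanov's and Lee's homologies over $\mathbb Z[i]$.
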